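\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Adv}{\operatorname{Adv}}
\newcommand{\VSTAT}{\mathrm{VSTAT}}
\newcommand{\eps}{\varepsilon}

\title{Computational lower bounds for the Random Hierarchy Model:\\ statistical queries, low-degree tests, correlational queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Random Hierarchy Model, a label among $K$ classes is expanded into a string by $L$ layers of a random grammar with $m$ rules per symbol. Cagnetta, Petrini, Tomasini, Favero and Wyart predicted that deep networks learn this task from about $Km^L$ examples. Upper bounds of nearly this order are known. Exhaustive search, however, only needs a number of examples linear in $L$, and it was not known whether $Km^L$ is a barrier for any general class of efficient learners. We prove that it is. When the grammar uses every available tuple, statistical query algorithms need an effective sample size $Km^L$ up to logarithmic factors, whose power does not grow with the depth. A clustering algorithm matches this bound as soon as $K$ is poly-logarithmically large. We also locate the low-degree threshold for detecting such a grammar. When some tuples are unused, unlabelled data are known to remove the dependence on the depth, and we show that the barrier $Km^L$ persists for correlational queries. The proofs condition on the hidden levels one at a time, and show that each layer divides the variance of an arbitrary query by $m$.
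\end{abstract}

\section{Introduction}

A common explanation for the success of deep learning is that natural data are built by composition, and that a deep network can undo this composition one level at a time. The Random Hierarchy Model (RHM) of Cagnetta et al.~\cite{CPTFW} has become a reference model for making this explanation quantitative. A label, taken among $K$ classes, is rewritten $L$ times by a random grammar. Each rewriting replaces every symbol, taken in a vocabulary of size $v$, by one of its $m$ synonymous $s$-tuples. The learner observes the label and the final string, of length $d=s^L$.

Based on experiments and on a signal-to-noise computation, \cite{CPTFW} predicted that deep networks learn the RHM from
\begin{equation}\label{eq:law}
n\simeq Km^L
\end{equation}
examples. Ren, Dandi, Krzakala and Lee~\cite{RDKL} then proved that $m^{(1+o(1))L}$ examples are enough for a convolutional network trained layer by layer.

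Whether so many examples are necessary is a computational question. There are at most $v^{svmL}$ grammars, so any grammar consistent with $O(\eps^{-1}Lsvm\log v)$ examples has error at most $\eps$. The exponential growth in \eqref{eq:law} can thus only come from a statistical-computational gap. To the best of our knowledge, no lower bound of this order has been proved for a general class of efficient learners. The answer is not obvious. When the fraction $m/v^{s-1}$ of tuples used by the grammar is bounded away from one, Korchinski, Favero and Wyart~\cite{KFW} recover the hidden levels from about $vm^3$ unlabelled strings, whatever the depth.

A proof of a sharp lower bound meets two obstacles.
\begin{enumerate}
\item The same random rules are reused at all the positions of a level, so the hidden symbols are strongly dependent.
\item Ruling out many queries requires tail bounds. Applying a tail bound at every layer loses a logarithmic factor each time, which changes the base of the exponential in \eqref{eq:law}.
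\end{enumerate}

\subsection{Our contributions}
We call the grammar \emph{saturated} when $m=v^{s-1}$. This includes the maximal case $K=v$, $m=v^{s-1}$ studied in \cite{CPTFW}.

\smallskip\noindent\textbf{Concentration of an arbitrary query.}
Let $\phi$ be any function of the string and of the label. Theorem~\ref{thm:conc} shows that, for a saturated grammar, the mean of $\phi$ under the RHM differs from its mean under the uniform distribution by at most
\[
\sqrt{\Var(\phi)/(Km^L)}
\]
up to logarithmic factors, with high probability. In other words, no fixed statistic separates the RHM from noise much better than the local correlations used in \cite{CPTFW}.

\smallskip\noindent\textbf{Statistical queries.}
For saturated grammars and large $v$, Theorem~\ref{thm:sq} shows that an algorithm making $M$ queries to the oracle $\VSTAT(t)$ predicts no better than a random guess, unless
\[
t\gtrsim \frac{Km^L}{\log^5(MLv^s)}.
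\]
Conversely, $t\asymp Km^L\log(Lv^s)$ is enough for exact learning when $K\gtrsim \log^3(Lv^s)$ (Proposition~\ref{prop:ub}). The law \eqref{eq:law} is therefore the statistical query complexity of the saturated RHM, up to logarithmic factors. A second lower bound holds at any depth, and gives $t\geq m^{(1-o(1))L}/v$ for polynomially many queries.

\smallskip\noindent\textbf{Low-degree tests.}
We next consider algorithms with direct access to the examples. In the maximal case, Theorem~\ref{thm:ld} shows that the low-degree threshold for distinguishing the RHM from noise is
\[
n_*=m^{L-1/2}\,s^{-(L-1)/2}
\]
examples, up to logarithmic factors. The exponent of $m$ is thus again $L-O(1)$.

\smallskip\noindent\textbf{Correlational queries.}
For an unsaturated grammar, the result of \cite{KFW} shows that a lower bound must restrict the use of the unlabelled strings. Theorem~\ref{thm:csq} covers learners that only measure correlations with the label. It holds for saturated and unsaturated grammars alike, and shows that the tolerance $\tau$ must satisfy $\tau^{-2}\gtrsim Km^L/(d\log M)$.

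\subsection{Related literature on hierarchical models}

\paragraph*{Upper bounds}
Hierarchical generative models were proposed as a test case for deep learning by Mossel~\cite{Mos}. Malach and Shalev-Shwartz~\cite{MSS} learned a model of this type by iterated clustering. For the RHM, \cite{CPTFW} explained that synonyms can be identified from their correlations with the label, and \cite{RDKL} turned this idea into a guarantee for gradient descent. Our algorithm follows the same scheme. What is new there is the sharp control of the signal through $L$ layers. Laws similar to \eqref{eq:law} have been put forward for token prediction~\cite{CW} and for grammars with a varying tree~\cite{PCW}. The depth-free guarantee of \cite{KFW} holds under balance and separation assumptions. It contains a factor $(1-m/v^{s-1})^{-1}$, which is infinite for a saturated grammar.

\paragraph*{Lower bounds}
Mossel~\cite{Mos} proved lower bounds against a class of shallow algorithms. Li and Mossel~\cite{LM} showed that hierarchical functions are noise sensitive. They deduced lower bounds for agnostic statistical query learning, and for gradient descent on fully connected networks. These results concern other models or restricted architectures, and they do not give the rate \eqref{eq:law}. Our bounds hold in the noiseless RHM, for learners that know the tree.

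\paragraph*{Models of computation}
Statistical queries were introduced by Kearns~\cite{Kea}, and the oracle $\VSTAT$ by Feldman et al.~\cite{FGRVX}. For the low-degree method we refer to \cite{Hop,KWB}, and to \cite{BBHLS} for its version with independent examples.

\subsection{Organisation and notation}
Section~\ref{sec:tech} defines the model and presents the proof technique. Sections~\ref{sec:sq}, \ref{sec:ld} and~\ref{sec:csq} treat the three models of computation. Section~\ref{sec:disc} lists open problems. The longer proofs are in the appendix.

\paragraph*{Notation}
We write $[v]=\{1,\dots,v\}$. The letters $C$ and $c_0$ denote positive numerical constants, which we have not optimized. Let $F$ be a function from a finite set to a Euclidean space. Then $\|F\|_2^2$ is the \emph{average} of $\|F(\cdot)\|^2$, and $\|F\|_\infty$ is the maximum of $\|F(\cdot)\|$. We say that $F$ is centered if its average is zero. Spaces of such functions are always equipped with $\|\cdot\|_2$.

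\section{Proof technique for lower bounds in the RHM}\label{sec:tech}

\subsection{The model}
Fix integers $v,s,L\geq 2$, $2\leq K\leq v$ and $1\le m\le v^{s-1}$. Set $N=v^s$, $d_\ell=s^{L-\ell}$ and $d=d_0$. A \emph{layer} is a family $(R(a))_{a\in[v]}$ of disjoint subsets of $[v]^s$, each of size $m$, drawn uniformly at random. The grammar $\mathbf R=(R_1,\dots,R_L)$ consists of $L$ independent layers.

Given $\mathbf R$, an example is generated as follows. Draw $y$ uniformly in $[K]$ and set $z^{(L)}=y$. For $\ell=L,\dots,1$, obtain $z^{(\ell-1)}\in[v]^{d_{\ell-1}}$ by replacing each symbol $a$ of $z^{(\ell)}$, independently, with a uniform element of $R_\ell(a)$. The observed string is $x=z^{(0)}$. We write $P_{\mathbf R}$ for the law of $(x,y)$, and $U$ for the uniform law on $[v]^d\times[K]$. This is the model of \cite{CPTFW}, where $K$ is denoted by $n_c$.

\subsection{The effect of one layer}
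To a layer $R$ we associate the averaging operator
\[
TF(a)=\frac1m\sum_{\mu\in R(a)}F(\mu),\qquad a\in[v],
\]
and we write $T_\ell$ for the operator of $R_\ell$. In the saturated case we have $N=vm$ and $v\le m$. Moreover, for every realization of the layer,
\begin{equation}\label{eq:sat}
\text{if $a$ is uniform in $[v]$ and $\mu$ is uniform in $R(a)$, then $\mu$ is uniform in $[v]^s$.}
\end{equation}
In that case $T$ preserves averages, and $\|TF\|_2\le\|F\|_2$ by Jensen's inequality.

The next two lemmas are proved in Appendix~\ref{app:layer}. Let $\kappa=\frac{N-m}{m(N-1)}\le \frac1m$. In the saturated case, $\kappa=\frac{v-1}{N-1}\geq\frac{1-1/v}{m}$.

\begin{lem}\label{lem:layer}
Let $F$ be a fixed centered function from $[v]^s$ to a Euclidean space, with $\|F\|_2\le\sigma$ and $\|F\|_\infty\le b$.
\begin{enumerate}
\item[(i)] We have $\E\|TF\|_2^2=\kappa\|F\|_2^2$.
\item[(ii)] In the saturated case, $\P\big(\|TF\|_2^2>9q\sigma^2/m\big)\le e^{-q}$ for all $q\ge1$.
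\item[(iii)] Let $q\geq 2\log N$ and $\theta=\sigma\sqrt{2q/m}+bq/m$. With probability at least $1-3ve^{-q}$,
\[
\|TF\|_\infty\le\theta\qquad\text{and}\qquad
\Big|\|TF\|_2^2-\kappa\|F\|_2^2\Big|\le 8\theta\gamma\sqrt{\frac{q}{vm}}.
\]
Here $\gamma=b$ in general, and we may take $\gamma=\sigma$ in the saturated case.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:top}
Let $f_1,\dots,f_K:[v]^s\to\R$ be fixed centered functions, with $\frac1K\sum_c\|f_c\|_2^2\le\sigma^2$ and $\max_c\|f_c\|_\infty\le b$. For $q>0$, with probability at least $1-2e^{-q}$,
\[
\Big|\frac1K\sum_{c=1}^K Tf_c(c)\Big|\le 2\sigma\sqrt{\frac q{Km}}+\frac{bq}{Km}.
\]
\end{lem}

\subsection{Conditioning on the hidden levels}\label{sec:cond}
In this subsection the grammar is saturated. Fix $\phi:[v]^d\times[K]\to\R$. We identify $\R^K$ with the functions on $[K]$, so that its squared norm is an average. Define $\psi_0:[v]^d\to\R^K$ by
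\[
\psi_0(x)(c)=\phi(x,c)-v^{-d}\sum_{x'}\phi(x',c),
\]
and set $\psi_{\ell}=T_\ell^{\otimes d_\ell}\psi_{\ell-1}$ for $\ell\in[L]$. Thus $\psi_\ell(z)$ is the mean of $\psi_0(x)$ when $x$ is generated from the string $z$ placed at level $\ell$. The function $\psi_\ell$ is centered by \eqref{eq:sat}, and it depends only on $R_1,\dots,R_\ell$. With $V_\ell=\|\psi_\ell\|_2^2$, we have
\begin{equation}\label{eq:X}
X:=\E_{P_{\mathbf R}}\phi-\E_U\phi=\frac1K\sum_{c=1}^K\psi_L(c)(c),\qquad V_0\le\Var_U(\phi).
\end{equation}

The map $\psi_\ell\mapsto\psi_{\ell+1}$ uses the same layer $d_{\ell+1}$ times. We reduce it to a single use. For $\ell\le L-1$, split the argument of $\psi_\ell$ into $s$-tuples $\mu_1,\dots,\mu_{d_{\ell+1}}$. Under the uniform measure, consider the martingale increments
\[
\Delta_j\psi_\ell(\mu_1,\dots,\mu_j)=\E[\psi_\ell\mid\mu_1,\dots,\mu_j]-\E[\psi_\ell\mid\mu_1,\dots,\mu_{j-1}].
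\]
We gather them into one vector-valued function of a single tuple,
\begin{equation}\label{eq:F}
F_\ell(\mu)=\big(\Delta_j\psi_\ell(\,\cdot\,,\mu)\big)_{j\le d_{\ell+1}}\ \in\ \bigoplus_{j}L^2\big(([v]^s)^{j-1};\R^K\big).
\end{equation}
Then $F_\ell$ is centered, $\|F_\ell\|_2^2=V_\ell$, and $F_{L-1}=\psi_{L-1}$. Importantly, $F_\ell$ is independent of $R_{\ell+1}$.

\begin{lem}\label{lem:contr}
For $0\le\ell\le L-1$ and for every grammar, $V_{\ell+1}\le\|T_{\ell+1}F_\ell\|_2^2$.
\end{lem}

\begin{proof}
Write $T=T_{\ell+1}$, and let $\partial_j\psi_{\ell+1}(z_1,\dots,z_j)$ be the martingale increments of $\psi_{\ell+1}$ symbol by symbol. By \eqref{eq:sat}, averaging over $z_i$ amounts to averaging over $\mu_i$. Hence
\begin{equation}\label{eq:commute}
\partial_j\psi_{\ell+1}=T^{\otimes j}\Delta_j\psi_\ell .
\end{equation}
Since $T$ is a contraction, we may drop its action on the first $j-1$ coordinates, which gives $\|\partial_j\psi_{\ell+1}\|_2\le\|(I^{\otimes(j-1)}\otimes T)\Delta_j\psi_\ell\|_2$. It remains to square and to sum over $j$.
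\end{proof}

Together with Lemma~\ref{lem:layer}(ii), this gives $V_{\ell+1}\le 9qV_\ell/m$ with high probability. To avoid paying the factor $9q$ at each layer, we use Lemma~\ref{lem:layer}(iii), which needs a bound on $\|F_\ell\|_\infty$. The query itself may be very spiky. The next lemma, proved in Appendix~\ref{app:flat}, shows that one layer is enough to flatten it.

\begin{lem}\label{lem:flat}
Let $0\le \ell\le L-2$ and $q\ge1$. Conditionally on $R_1,\dots,R_\ell$, with probability at least $1-(N+2)e^{-q}$,
\[
V_{\ell+1}\le 9qV_\ell/m\qquad\text{and}\qquad\|F_{\ell+1}\|_\infty\le 17q\sqrt{V_\ell}.
\]
\end{lem}

We can now state our main technical result.

\begin{thm}\label{thm:conc}
Assume that $m=v^{s-1}$, and fix $\phi:[v]^d\times[K]\to\R$.
\begin{enumerate}
\item[(a)] If $q\ge2\log N$ and $152Lq^{5/2}\le\sqrt v$, then, with probability at least $1-3LNe^{-q}$,
\[
\big(\E_{P_{\mathbf R}}\phi-\E_U\phi\big)^2\le 10^4q^5\,\frac{\Var_U(\phi)}{Km^L}.
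\]
\item[(b)] For every integer $k\ge1$, with probability at least $1-e^{-kL}$,
\[
\big(\E_{P_{\mathbf R}}\phi-\E_U\phi\big)^2\le v\Big(\frac{68k}{m}\Big)^L\Var_U(\phi).
\]
\end{enumerate}
\end{thm}

\begin{proof}
(a) Set $\sigma_1^2=9qV_0/m$ and $\sigma_{\ell+1}^2=(1+1/L)\sigma_\ell^2/m$. We prove by induction that, for $1\le\ell\le L-1$,
\begin{equation}\label{eq:ind}
V_\ell\le\sigma_\ell^2\qquad\text{and}\qquad\|F_\ell\|_\infty\le17q\sqrt m\,\sigma_\ell .
\end{equation}
The case $\ell=1$ follows from Lemma~\ref{lem:flat}. Assume \eqref{eq:ind} for some $\ell\le L-2$, and condition on $R_1,\dots,R_\ell$. We apply Lemma~\ref{lem:layer}(iii) to $F_\ell$, with $\gamma=\sigma=\sigma_\ell$ and $\theta\le19q^2\sigma_\ell/\sqrt m$. By Lemma~\ref{lem:contr},
\[
V_{\ell+1}\le\Big(1+\frac{152q^{5/2}}{\sqrt v}\Big)\frac{\sigma_\ell^2}{m}\le\sigma_{\ell+1}^2 .
\]
Lemma~\ref{lem:flat} also gives $\|F_{\ell+1}\|_\infty\le17q\sigma_\ell\le17q\sqrt m\,\sigma_{\ell+1}$. Each step fails with probability at most $(N+2+3v)e^{-q}\le3Ne^{-q}$.

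At the top layer, we apply Lemma~\ref{lem:top} to the coordinates $f_c=\psi_{L-1}(\cdot)(c)$, with $\sigma=\sigma_{L-1}$ and $b=17q\sqrt{Km}\,\sigma_{L-1}$. By \eqref{eq:X}, this gives $|X|\le19q^2\sigma_{L-1}/\sqrt{Km}$. We conclude with $\sigma_{L-1}^2\le9eqV_0/m^{L-1}$.

(b) By Lemmas~\ref{lem:contr} and~\ref{lem:layer}(ii), conditionally on $R_1,\dots,R_\ell$, the variable $V_{\ell+1}$ is stochastically dominated by $9(1+\xi)V_\ell/m$, where $\xi$ is a standard exponential variable. Since $\E(1+\xi)^k\le e\,k!\le(ek)^k$, we get $\E V_L^k\le\big((25k/m)^LV_0\big)^k$. Moreover, \eqref{eq:X} implies that $X^2\le\sum_{c\le K}\|\psi_L(c)\|^2\le vV_L$. Markov's inequality concludes the proof, because $68/25>e$.
\end{proof}

\section{Statistical queries}\label{sec:sq}

\paragraph*{Set-up}
The grammar is saturated. A query is a function $\phi:[v]^d\times[K]\to[0,1]$. With $p=\E_{P_{\mathbf R}}\phi$, the oracle $\VSTAT(t)$ may return any number within $\max\big(1/t,\sqrt{p(1-p)/t}\big)$ of $p$. This is the accuracy of an empirical mean over $t$ examples. The algorithm may be adaptive and randomized, and its computing power is unlimited. It outputs a classifier $h:[v]^d\to[K]$. For instance, gradient descent on any architecture, with bounded per-example gradients known to this accuracy, makes one query per parameter and per step.

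\subsection{Lower bound for statistical queries}

\begin{thm}\label{thm:sq}
Assume that $m=v^{s-1}$. Let $M\geq 1$ and $\delta\in(0,1)$, and set
\[
q=\log\frac{3LN^2(M+1)}{\delta},\qquad k=\Big\lceil\frac1L\log\frac{M+1}{\delta}\Big\rceil .
\]
Let $t_0$ be either of the following quantities:
\[
\text{(a)}\quad t_0=\frac{Km^L}{2\cdot10^4\,q^5},\ \text{ provided that }152Lq^{5/2}\le\sqrt v;\qquad
\text{(b)}\quad t_0=\frac1{2v}\Big(\frac m{68k}\Big)^L .
\]
For $t\le t_0$, there is a valid oracle $\VSTAT(t)$ such that the output $h$ of any algorithm making at most $M$ queries satisfies
\[
P_{\mathbf R}\big(h(x)=y\big)\le\frac1K+\frac1{\sqrt{Kt_0}}
\]
with probability at least $1-\delta$ over the grammar and the internal randomness of the algorithm.
\end{thm}

\begin{proof}
The oracle returns $p_0=\E_U\phi$ whenever this answer is allowed, and $p$ otherwise. Fix the internal randomness, and run the algorithm with the answers $\E_U\phi$. This produces queries $\phi_1,\dots,\phi_M$ and a classifier $h$, none of which depends on $\mathbf R$. Add the query $\phi_{M+1}=\1\{h(x)=y\}$, for which $p_0=1/K$.

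By Theorem~\ref{thm:conc} and a union bound, with probability at least $1-\delta$, all these queries satisfy
\[
2t_0(p-p_0)^2\le p_0(1-p_0)\le p(1-p)+|p-p_0| .
\]
This implies $|p-p_0|\le\max\big(1/t_0,\sqrt{p(1-p)/t_0}\big)$. All the answers $p_0$ are then allowed, so the actual run coincides with the simulated one. The first inequality of the display, applied to $\phi_{M+1}$, bounds the accuracy of $h$.
\end{proof}

For fixed $s$ and $L$, part (a) allows up to $\exp(c_0'v^{1/5})$ queries, where $c_0'>0$ depends on $s$ and $L$. When $M$ is polynomial in $v$, the loss with respect to \eqref{eq:law} is $O(\log^5v)$.

Part (b) has no restriction on the depth. If $M=d^A$ with $A\geq 1$ and $\delta$ is constant, then $k=O(A\log s)$. In that case $t_0=m^{(1-o(1))L}/v$ as $m\to\infty$, uniformly in $L$.

\subsection{Matching the lower bound with a clustering method}
The algorithm is the layerwise scheme of \cite{MSS,CPTFW,RDKL}. Suppose that $R_1,\dots,R_{\ell-1}$ are known up to a renaming of the symbols, so that $z^{(\ell-1)}$ can be computed from $x$ up to this renaming. We query the $NK$ probabilities
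\[
p_\ell(\mu,c)=P_{\mathbf R}\big((z^{(\ell-1)}_1,\dots,z^{(\ell-1)}_s)=\mu,\ y=c\big).
\]
Set $\tau=\big(5Km\sqrt{2vm^{L-1}}\big)^{-1}$. For $\ell<L$, we declare $\mu$ and $\mu'$ synonyms if their answers differ by at most $2\tau$ for every $c$. For $\ell=L$, we assign $\mu$ to the class $c$ if the answer exceeds $1/(2Km)$.

\begin{prop}\label{prop:ub}
Assume that $m=v^{s-1}$ and set $q=3\log(LN)$. Suppose that $K\ge72q^3$ and $50Lq^{3/2}\le\sqrt v$. With probability at least $1-2/v^3$ over the grammar, for any valid oracle $\VSTAT(t)$ with $t\ge300qKm^L$, the algorithm outputs a classifier with zero error. It makes $LNK$ queries. It can also be run on $CKm^L\log^2(LN)$ examples, with an additional failure probability $1/N$.
\end{prop}

The proof is in Appendix~\ref{app:ub}. Theorem~\ref{thm:sq} and Proposition~\ref{prop:ub} show that the threshold for efficient statistical query learning is $Km^L$, up to logarithmic factors.

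\section{Low-degree tests}\label{sec:ld}

\paragraph*{Set-up}
We consider the maximal case $m=v^{s-1}$, $K=v$. We observe $n$ independent examples, drawn either from $U$ or from $P_{\mathbf R}$ for an unknown random grammar. Any learner with non-trivial accuracy solves this testing problem, by evaluating its classifier on held-out examples.

Let $\mathcal F_D$ be the linear span of the functions that depend on at most $D$ of the $n$ examples. It contains all the polynomials of degree $D$ in the one-hot encoding of the data. The degree-$D$ advantage is
\[
\Adv_D=\sup\Big\{\E\,\E_{P_{\mathbf R}^{\otimes n}}f\ :\ f\in\mathcal F_D,\ \E_{U^{\otimes n}}f=0,\ \E_{U^{\otimes n}}f^2=1\Big\}.
\]
A vanishing advantage at poly-logarithmic degree is commonly taken as evidence of computational hardness \cite{Hop,KWB}. Recall that $n_*=m^{L-1/2}s^{-(L-1)/2}$.

\begin{thm}\label{thm:ld}
Let $m=v^{s-1}$, $K=v$, $L\ge3$, $D\ge2$ and $q=5DL\log N$. Assume that $Lq^3\le c_0\sqrt v$.
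\begin{enumerate}
\item[(a)] If $n\le\eta\,n_*/(Cq^{9/2})$ for some $\eta\in(0,1]$, then $\Adv_D^2\le2\eta+1/N$.
\item[(b)] For all $n\ge2$, we have $\Adv_D^2\ge(n/n_*)^2/8$.
\end{enumerate}
\end{thm}

We refer to Appendix~\ref{app:ld} for the proof. For fixed $s$ and $L\ge3$, the threshold $n_*$ exceeds the statistical requirement $O(vm\log v)$ by a power of $v$, and this power grows linearly with $L$.

The threshold $n_*$ is smaller than $vm^L$. The reason is that a statistic of degree two can add up many weak biases, each of which is hidden by the tolerance of $\VSTAT$.

\section{Correlational queries}\label{sec:csq}

\paragraph*{Set-up}
We no longer assume that the grammar is saturated. A query $\phi:[v]^d\times[K]\to[-1,1]$ is \emph{correlational} if $\sum_c\phi(x,c)=0$ for all $x$. For two classes labelled $\pm1$, these are the queries $y\,g(x)$. The oracle returns $\E_{P_{\mathbf R}}\phi$ up to an additive error $\tau$. The learner has no other access to the law of $x$.

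\begin{thm}\label{thm:csq}
Let $M\ge1$, $\delta\in(0,1)$, $q=\log(3(M+1)/\delta)$ and $r=q+2d\log v$. Assume that $16sr^2\le m\le v^{s-1}$ and $v\ge144^2L^2sr^3$. Set
\[
\tau_0=6\sqrt{\frac{qd}{Km^L}}.
\]
For $\tau\ge\tau_0$, there is a valid oracle such that, with probability at least $1-\delta$, the output $h$ of any algorithm making at most $M$ correlational queries satisfies $P_{\mathbf R}(h(x)=y)\le1/K+\tau_0$.
\end{thm}

For fixed $s$ and $L$, and $M$ polynomial in $v$, the theorem covers the whole range $\log^2v\lesssim m\le v^{s-1}$. It then gives $\tau^{-2}\gtrsim Km^L/\log v$.

The proof, in Appendix~\ref{app:csq}, cannot rely on \eqref{eq:sat}. It controls instead the influence of one hidden symbol, uniformly over the values of all the others.

\section{Discussion and Open Problems}\label{sec:disc}

Our lower bounds are unconditional, but each of them holds in a restricted model of computation. In particular, the parameter $t$ of Theorem~\ref{thm:sq} is not a lower bound on the number of examples for arbitrary algorithms. Nor is it one for stochastic gradient descent with its natural noise; see \cite{BS} for this distinction.

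With direct access to the examples, our results place the efficient sample complexity of the maximal RHM between $n_*$, in the low-degree sense, and $vm^L$, up to logarithmic factors. These two bounds differ by a factor at most $v\sqrt{md}$. Closing this gap requires a low-degree bound for estimating the synonyms, rather than for detecting the grammar.

For unsaturated grammars, we have not proved an upper bound matching Theorem~\ref{thm:csq} with the same oracle, and we do not know whether its factor $d$ can be removed. The extension to varying trees~\cite{PCW} also remains open.

\begin{thebibliography}{99}\small
\bibitem{BS} D. Barzilai and O. Shamir. Limitations of SGD for multi-index models beyond statistical queries. arXiv:2602.05704, 2026.
\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{BBHLS} M. Brennan, G. Bresler, S. Hopkins, J. Li and T. Schramm. Statistical query algorithms and low-degree tests are almost equivalent. \emph{COLT}, 2021.
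\bibitem{CPTFW} F. Cagnetta, L. Petrini, U. M. Tomasini, A. Favero and M. Wyart. How deep neural networks learn compositional data: the Random Hierarchy Model. \emph{Phys. Rev. X} 14, 031001, 2024.
\bibitem{CW} F. Cagnetta and M. Wyart. Towards a theory of how the structure of language is acquired by deep neural networks. \emph{NeurIPS}, 2024.
\bibitem{CLL} E. Carlen, E. H. Lieb and M. Loss. An inequality of Hadamard type for permanents. \emph{Methods Appl. Anal.} 13, 2006.
\bibitem{Ebe} S. Eberhard. Product mixing in the alternating group. \emph{Discrete Analysis}, 2016.
\bibitem{FGRVX} V. Feldman, E. Grigorescu, L. Reyzin, S. Vempala and Y. Xiao. Statistical algorithms and a lower bound for detecting planted cliques. \emph{J. ACM} 64, 2017.
\bibitem{GN} D. Gross and V. Nesme. Note on sampling without replacing from a finite collection of matrices. arXiv:1001.2738, 2010.
\bibitem{Hoe} W. Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58, 1963.
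\bibitem{Hop} S. Hopkins. \emph{Statistical Inference and the Sum of Squares Method}. PhD thesis, Cornell University, 2018.
\bibitem{Kea} M. Kearns. Efficient noise-tolerant learning from statistical queries. \emph{J. ACM} 45, 1998.
\bibitem{KFW} D. J. Korchinski, A. Favero and M. Wyart. Learn from your own latents and not from tokens: a sample-complexity theory. arXiv:2605.27734, 2026.
\bibitem{KWB} D. Kunisky, A. S. Wein and A. S. Bandeira. Notes on computational hardness of hypothesis testing: predictions using the low-degree likelihood ratio. arXiv:1907.11636, 2019.
\bibitem{LM} R. Li and E. Mossel. Noise sensitivity and learning lower bounds for hierarchical functions. arXiv:2502.05073, 2025.
\bibitem{MSS} E. Malach and S. Shalev-Shwartz. A provably correct algorithm for deep learning that actually works. arXiv:1803.09522, 2018.
\bibitem{Mau} B. Maurey. Construction de suites sym\'etriques. \emph{C. R. Acad. Sci. Paris} 288, 1979.
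\bibitem{Mos} E. Mossel. Deep learning and hierarchical generative models. arXiv:1612.09057, 2016.
\bibitem{PCW} J. T. Parley, F. Cagnetta and M. Wyart. Deep networks learn to parse uniform-depth context-free languages from local statistics. arXiv:2602.06065, 2026.
\bibitem{PS} I. Pinelis and A. Sakhanenko. Remarks on inequalities for large deviation probabilities. \emph{Theory Probab. Appl.} 30, 1986.
\bibitem{RDKL} Y. Ren, Y. Dandi, F. Krzakala and J. D. Lee. Provable learning of Random Hierarchy Models and hierarchical shallow-to-deep chaining. arXiv:2601.19756, 2026.
\end{thebibliography}

\appendix

\section{Proofs of Lemmas \ref{lem:layer} and \ref{lem:top}}\label{app:layer}

We represent a layer by a uniform bijection $\pi:[N]\to[v]^s$, with $R(a)=\pi(\{(a-1)m+1,\dots,am\})$. We use three published inequalities.
\begin{itemize}
\item The expectation of a convex function of a sum of vectors is no larger when they are sampled without replacement than when they are sampled with replacement \cite{Hoe,GN}.
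\item For independent centered vectors $\xi_i$ in a Euclidean space and $\lambda>0$, we have $\E\cosh(\lambda\|\sum_i\xi_i\|)\le\prod_i\E\big[e^{\lambda\|\xi_i\|}-\lambda\|\xi_i\|\big]$ \cite{PS}.
\item For non-negative functions $g_1,\dots,g_N$, we have $\E\prod_ig_i(\pi(i))\le\prod_i\|g_i\|_2$ \cite{CLL}.
\end{itemize}
We also need a weighted form of Maurey's inequality~\cite{Mau}.

\begin{lem}\label{lem:maurey}
Let $\pi$ be a uniform bijection between two sets of size $N$. Suppose that exchanging $\pi(i)$ and $\pi(j)$ always changes $Z(\pi)$ by at most $w_i+w_j$. Then $Z-\E Z$ and $\E Z-Z$ each exceed $(2q\sum_iw_i^2)^{1/2}$ with probability at most $e^{-q}$.
\end{lem}

\begin{proof}
Order the indices so that $w_1\ge w_2\ge\cdots$, and reveal $\pi(1),\pi(2),\dots$ in turn. Given $\pi(1),\dots,\pi(i-1)$, the completions corresponding to two different values of $\pi(i)$ are matched by exchanging $\pi(i)$ with some $\pi(j)$, $j>i$. This changes $Z$ by at most $2w_i$. The $i$-th martingale increment thus lies in an interval of length $2w_i$, and the Azuma--Hoeffding inequality applies.
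\end{proof}

\subsection{Proof of Lemma \ref{lem:layer}}
(i) Since $F$ is centered, $\E\langle F(\pi(1)),F(\pi(2))\rangle=-\|F\|_2^2/(N-1)$. Expanding the square gives $\E\|TF(a)\|^2=\kappa\|F\|_2^2$ for each $a$.

\smallskip\noindent(ii) Exchanging two tuples $\mu$ and $\nu$ modifies at most two values $TF(a)$, each by at most $(\|F(\mu)\|+\|F(\nu)\|)/m$. We apply Lemma~\ref{lem:maurey} to $\pi^{-1}$, with $Z=\|TF\|_2$ and $w_\mu=\sqrt{2/v}\,\|F(\mu)\|/m$. As $N=vm$, we have $\sum_\mu w_\mu^2\le2\sigma^2/m$. By (i), $\E Z\le\sigma/\sqrt m$. Hence $Z\le(1+2\sqrt q)\sigma/\sqrt m\le 3\sigma\sqrt{q/m}$ with probability at least $1-e^{-q}$.

\smallskip\noindent(iii) The vector $mTF(a)$ is a sum of $m$ terms sampled without replacement. For $0<\lambda<3/b$, the first two inequalities above give
\[
\E\cosh\big(\lambda m\|TF(a)\|\big)\le\exp\Big(\frac{m\lambda^2\sigma^2}{2(1-\lambda b/3)}\Big).
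\]
The usual optimization in Bernstein's inequality \cite[Chapter 2]{BLM} yields $\P(\|TF(a)\|>\theta)\le2e^{-q}$. Therefore $\|TF\|_\infty\le\theta$ with probability at least $1-2ve^{-q}$.

On this event, $\|TF\|_2^2$ coincides with
\[
Z=\frac1v\sum_a\min(\|TF(a)\|,\theta)^2 .
\]
The map $u\mapsto\min(\|u\|,\theta)^2$ is $2\theta$-Lipschitz. In general, Lemma~\ref{lem:maurey} applies to $\pi$, with $w_i=4\theta b/(vm)$ for $i\le vm$ and $w_i=0$ otherwise. In the saturated case, it also applies to $\pi^{-1}$, with $w_\mu=4\theta\|F(\mu)\|/(vm)$. In both cases $\sum w^2\le16\theta^2\gamma^2/(vm)$. So, with probability at least $1-2e^{-q}$,
\[
|Z-\E Z|\le6\theta\gamma\sqrt{q/(vm)} .
\]
It remains to bound the effect of the truncation. We have $\|F\|_\infty^2\le N\|F\|_2^2\le N\sigma\gamma$, as well as $e^{-q}\le N^{-2}$, $N\ge vm$ and $\theta\ge\sigma/\sqrt m$. Therefore
\[
0\le\kappa\|F\|_2^2-\E Z\le2e^{-q}\|F\|_\infty^2\le\frac{2\sigma\gamma}{vm}\le2\theta\gamma\sqrt{\frac q{vm}} .
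\]
The total failure probability is at most $(2v+2)e^{-q}\le3ve^{-q}$.\qed

\subsection{Proof of Lemma \ref{lem:top}}
We follow Eberhard's derivation~\cite{Ebe} of a Bernstein inequality from \cite{CLL}. The quantity to be bounded is $S=\sum_{i\le Km}\xi_i(\pi(i))$, where $\xi_i=f_{\lceil i/m\rceil}/(Km)$. The functions $\xi_i$ are centered and bounded by $b'=b/(Km)$, and $\sum_i\|\xi_i\|_2^2\le\sigma^2/(Km)$. For $|\lambda|<3/(2b')$, the third inequality above gives
\[
\E e^{\lambda S}\le\prod_i\big\|e^{\lambda\xi_i}\big\|_2\le\exp\Big(\frac{\lambda^2\sigma^2/(Km)}{1-2|\lambda|b'/3}\Big).
\]
Hence $|S|\le2\sigma\sqrt{q/(Km)}+2b'q/3$ with probability at least $1-2e^{-q}$.\qed

\section{Proof of Lemma \ref{lem:flat}}\label{app:flat}

We condition on $R_1,\dots,R_\ell$ and write $T=T_{\ell+1}$. The bound on $V_{\ell+1}$ follows from Lemmas~\ref{lem:contr} and~\ref{lem:layer}(ii), outside an event of probability $e^{-q}$.

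The increment of $\psi_{\ell+1}$ along a tuple is the sum of its increments along the $s$ symbols of this tuple. Hence $F_{\ell+1}(a_1,\dots,a_s)=\sum_{i=1}^sG_i(a_1,\dots,a_i)$, where
\[
G_i(a_1,\dots,a_i)=\big(\partial_{(J-1)s+i}\psi_{\ell+1}(\,\cdot\,,a_1,\dots,a_i)\big)_{J\le d_{\ell+2}}
\]
takes its values in the same space as $F_{\ell+1}$. We have $\sum_i\|G_i\|_2^2=V_{\ell+1}$.

\paragraph*{The terms $i<s$}
The function $G_i$ is defined on $v^i$ points, so $\|G_i\|_\infty\le v^{i/2}\|G_i\|_2$. By the Cauchy--Schwarz inequality and $\sum_{i<s}v^i\le2m$,
\begin{equation}\label{eq:small-i}
\sum_{i<s}\|G_i\|_\infty\le\sqrt{2mV_{\ell+1}}\le\sqrt{18qV_\ell}.
\end{equation}

\paragraph*{The term $i=s$}
The same argument would lose a factor $v$ in the squared norm. We recover it by keeping the action of $T$ on two coordinates. For $\mu,\nu\in[v]^s$, let
\[
\Psi(\mu,\nu)=\big(\Delta_{Js}\psi_\ell(\,\cdot\,,\mu,\nu)\big)_{J\le d_{\ell+2}}\in\bigoplus_JL^2\big(([v]^s)^{Js-2};\R^K\big).
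\]
This function does not depend on $T$. It is centered in $\nu$ for each $\mu$, and $\|\Psi\|_2^2\le V_\ell$.

We bound $\|G_s(a_1,\dots,a_s)\|^2$ by its sum over $a_1,\dots,a_{s-2}$. We then use \eqref{eq:commute}, and drop the action of $T$ on the first $Js-2$ coordinates. This gives
\begin{equation}\label{eq:Gs}
\|G_s(a_1,\dots,a_s)\|^2\le v^{s-2}\,\big\|(T\otimes T)\Psi(a_{s-1},a_s)\big\|^2 .
\end{equation}

Let $w(\mu)=\|\Psi(\mu,\cdot)\|_2$, and let $\bar w$ be the average of $w$. We apply Lemma~\ref{lem:layer}(ii) to the $N$ functions $\Psi(\mu,\cdot)$ and to $w-\bar w$. Recall that $\|\cdot\|_\infty\le\sqrt v\|\cdot\|_2$ for functions on $[v]$, and that $v\le m$. Outside an event of probability $(N+1)e^{-q}$, we get, for all $\mu$,
\[
\|T[\Psi(\mu,\cdot)]\|_\infty\le3\sqrt{qv/m}\;w(\mu)
\qquad\text{and}\qquad
\|Tw\|_\infty\le\bar w+3\sqrt{qv/m}\,\|w\|_2\le4\sqrt{qV_\ell}.
\]
For all $a$ and $a'$, equal or not, the triangle inequality then gives
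\[
\|(T\otimes T)\Psi(a,a')\|\le\frac1m\sum_{\mu\in R_{\ell+1}(a)}\|T[\Psi(\mu,\cdot)](a')\|\le3\sqrt{\frac{qv}m}\,Tw(a)\le12q\sqrt{\frac{vV_\ell}m}.
\]
Since $m=v^{s-1}$, Inequality \eqref{eq:Gs} yields $\|G_s\|_\infty\le12q\sqrt{V_\ell}$. Adding \eqref{eq:small-i} concludes the proof.\qed

\section{Proof of Proposition \ref{prop:ub}}\label{app:ub}

For $1\le\ell\le L-1$, let $Q_\ell(c,a)=P_{\mathbf R}(z_1^{(\ell)}=a\mid y=c)$, and set $g=(2vm^{L-1})^{-1/2}$.

\begin{lem}\label{lem:sep}
With probability at least $1-2/v^3$, for all $\ell\le L-1$ and all $a\ne a'$,
\[
\max_{c\le K}|Q_\ell(c,a)-Q_\ell(c,a')|\ge g\qquad\text{and}\qquad\max_{c\le K}Q_\ell(c,a)\le6q/v .
\]
\end{lem}

\begin{proof}
Fix $\ell$ and a non-zero centered function $u_\ell:[v]\to\R$. For $j>\ell$, define $u_j=T_jF$, where $F(\mu)=u_{j-1}(\mu_1)$ and $\mu_1$ is the first symbol of $\mu$. Then $u_j$ is centered, and $u_L(c)=\sum_aQ_\ell(c,a)u_\ell(a)$ for $c\le K$.

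Here $\|F\|_2=\|u_{j-1}\|_2$ and $\|F\|_\infty\le\sqrt v\|u_{j-1}\|_2\le\sqrt m\|u_{j-1}\|_2$. By Lemma~\ref{lem:layer}(iii), with probability at least $1-3ve^{-q}$,
\[
\|u_j\|_\infty\le\frac{3q\|u_{j-1}\|_2}{\sqrt m}\qquad\text{and}\qquad
\Big|\frac{m\|u_j\|_2^2}{\|u_{j-1}\|_2^2}-1\Big|\le\frac{25q^{3/2}}{\sqrt v}\le\frac1{2L}.
\]
Set $\alpha=\|u_\ell\|_2\,m^{-(L-\ell)/2}$. Iterating these bounds gives $\|u_L\|_2^2\ge\alpha^2/2$ and $\|u_L\|_\infty^2\le18q^2\alpha^2$. Consequently, a fraction at least $1/(72q^2)$ of the symbols $c\in[v]$ satisfy $|u_L(c)|\ge\alpha/2$.

The sets $R_L(1),\dots,R_L(v)$ are exchangeable. So one of these symbols belongs to $[K]$, except with probability $\exp(-K/(72q^2))\le e^{-q}$.

For $u_\ell=\1_a-\1_{a'}$ we have $\alpha/2\ge g$, which proves the first claim. For $u_\ell=\1_a-1/v$ we get $Q_\ell(c,a)\le1/v+\sqrt{18}\,q/\sqrt{vm}\le6q/v$. A union bound over at most $Lv^2$ choices of $(\ell,u_\ell)$ gives a failure probability at most $4L^2v^3e^{-q}\le2/v^3$.
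\end{proof}

We work on the event of Lemma~\ref{lem:sep} and argue by induction on $\ell$. For $\ell<L$ and $\mu\in R_\ell(a)$, we have $p_\ell(\mu,c)=Q_\ell(c,a)/(Km)$. Since $t\ge300qKm^L$, $v\le m$ and $L\ge2$, the error of the oracle is at most
\[
\max\Big(\frac1t,\sqrt{\frac{6q}{vKmt}}\Big)\le\frac g{5Km}=\tau .
\]
The answers for two synonyms thus differ by at most $2\tau$ for every $c$. The answers for two tuples that are not synonyms differ by at least $3\tau$ for some $c$. Hence $R_\ell$ is recovered up to a renaming of the symbols.

For $\ell=L$, we have $p_L(\mu,c)=\1\{\mu\in R_L(c)\}/(Km)$, and the error of the oracle is smaller than $1/(2Km)$. The final classifier is therefore exact.

Finally, take $t=300qKm^L$ and $Ct\log(LN)$ examples. By Bernstein's inequality, with probability at least $1-1/N$, the empirical frequencies of the $LNK$ events defining the $p_\ell(\mu,c)$ are all valid answers for $\VSTAT(t)$. By the same induction, these are the frequencies that the algorithm computes.\qed

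\section{Proof of Theorem \ref{thm:ld}}\label{app:ld}

Let $\Lambda_{\mathbf R}=dP_{\mathbf R}/dU$. Let $\mathbf R'$ be an independent grammar, and set $\Gamma=\E_U[(\Lambda_{\mathbf R}-1)(\Lambda_{\mathbf R'}-1)]$. The expansion $\Lambda_{\mathbf R}^{\otimes n}=\sum_{S\subset[n]}\prod_{i\in S}(\Lambda_{\mathbf R}(x_i,y_i)-1)$ is orthogonal under $U^{\otimes n}$, and $\mathcal F_D$ retains the terms with $|S|\le D$. This gives the standard identity \cite{BBHLS}
\begin{equation}\label{eq:adv}
\Adv_D^2=\sum_{k=1}^D\binom nk\E\,\Gamma^k,
\end{equation}
in which every term is non-negative. In the maximal case $\E_U\Lambda_{\mathbf R}^2=v$, so $|\Gamma|\le v$.

\subsection{A recursion for the overlap}
Let $\lambda_{\ell,a}$ be the density, with respect to the uniform measure, of the $s^\ell$ leaves generated by the symbol $a$ placed at level $\ell$. Primes refer to $\mathbf R'$. Define
\[
A_\ell(a,a')=\langle\lambda_{\ell,a},\lambda'_{\ell,a'}\rangle-1,\qquad
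B_\ell(\mu,\mu')=\prod_{i=1}^s\big(1+A_\ell(\mu_i,\mu_i')\big)-1 .
\]
By \eqref{eq:sat}, the average of $\lambda_{\ell,a}$ over $a$ equals one. So $A_\ell$ and $B_\ell$ are centered in each of their two variables. Since $\lambda_{\ell+1,a}$ is the average of $\bigotimes_i\lambda_{\ell,\mu_i}$ over $\mu\in R_{\ell+1}(a)$, we have
\begin{equation}\label{eq:rec}
A_{\ell+1}=(T_{\ell+1}\otimes T'_{\ell+1})B_\ell,\qquad
\|B_\ell\|_2^2=(1+\|A_\ell\|_2^2)^s-1,\qquad
\Gamma=\frac1v\sum_{c=1}^vA_L(c,c).
\end{equation}
The initial values are $\|A_0\|_2^2=v-1$ and $\|B_0\|_2^2=N-1$. Below, we apply Lemma~\ref{lem:layer} first to $\mu\mapsto B_\ell(\mu,\cdot)$. We then condition on $T_{\ell+1}$ and apply it to $\mu'\mapsto(T_{\ell+1}\otimes I)B_\ell(\cdot,\mu')$.

\subsection{Proof of part (a)}

\paragraph*{The first two layers}
For $\ell=0,1$, Lemma~\ref{lem:layer}(ii) gives $\|A_{\ell+1}\|_2^2\le(9q/m)^2\|B_\ell\|_2^2$. In particular, $\|A_1\|_2^2\le81q^2v/m$. If $s=2$, then $1+\|A_1\|_2^2\le82q^2$. If $s\ge3$, then $(s-1)\|A_1\|_2^2\le162q^2/v\le1$. In both cases,
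\[
\|B_1\|_2^2\le s\|A_1\|_2^2\,(1+\|A_1\|_2^2)^{s-1}\le Csq^4v/m .
\]
Therefore $\|A_2\|_2^2\le\eps_2:=Csq^6v/m^3$.

Set $\eps_{\ell+1}=(1+1/L)s\eps_\ell/m^2$, which defines a decreasing sequence. Since $v\le m$ and $s^2/m\le5/v$, we have $sv\eps_\ell\le Cq^6/v\le1$ for all $\ell\ge2$, provided that $c_0$ is small enough.

\paragraph*{The intermediate layers}
Let $2\le\ell\le L-1$ and assume that $\|A_\ell\|_2^2\le\eps_\ell$. Write $T=T_{\ell+1}$ and $\sigma^2=(1+1/v)s\eps_\ell$. As $s\eps_\ell\le1/v$, we have $\|B_\ell\|_2\le\sigma$. Each row of $A_\ell$ has squared norm at most $v\eps_\ell$, so
\[
\|B_\ell(\mu,\cdot)\|_2^2=\prod_{i=1}^s\big(1+\|A_\ell(\mu_i,\cdot)\|_2^2\big)-1\le2sv\eps_\ell\le2m\sigma^2 .
\]
The same bound holds for the columns of $B_\ell$.

We apply Lemma~\ref{lem:layer}(iii) with $b=\sqrt{2m}\,\sigma$, so that $\theta\le3q\sigma/\sqrt m$. We also apply Lemma~\ref{lem:layer}(ii) to each of the $N$ columns. This gives
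\begin{equation}\label{eq:half}
\|(T\otimes I)B_\ell\|_2^2\le\tilde\sigma^2:=\Big(1+\frac{24q^{3/2}}{\sqrt v}\Big)\frac{\sigma^2}m,\qquad
\max_{\mu'}\|(T\otimes I)B_\ell(\cdot,\mu')\|_2\le5\sqrt q\,\sigma .
\end{equation}
For $\ell\le L-2$, we apply Lemma~\ref{lem:layer}(iii) to $T'_{\ell+1}$, with $b=5\sqrt{qm}\,\tilde\sigma$ and $\theta\le7q^{3/2}\tilde\sigma/\sqrt m$. Since $Lq^3\le c_0\sqrt v$,
\[
\|A_{\ell+1}\|_2^2\le\Big(1+\frac{56q^2}{\sqrt v}\Big)\frac{\tilde\sigma^2}m\le\eps_{\ell+1}.
\]

\paragraph*{The top layer}
For $\ell=L-1$, we apply Lemma~\ref{lem:top} to $T_L'$ and to the functions $f_c=(T_L\otimes I)B_{L-1}(c,\cdot)$. By \eqref{eq:half}, their mean squared norm is at most $2\sigma^2/m$, and they are bounded by $5\sqrt{qv}\,\sigma$. Hence $|\Gamma|\le8q^{3/2}\sigma/(m\sqrt v)$, where $\sigma^2\le Cq^6s^{L-1}v/m^{2L-3}$.

Each layer fails with probability at most $(N+6v)e^{-q}\le4Ne^{-q}$. We have thus proved that $|\Gamma|\le Cq^{9/2}/n_*$ with probability at least $1-4LNe^{-q}$.

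\paragraph*{Conclusion}
Under the assumption of part (a), we have $n|\Gamma|\le\eta$ on this event, and $nv\le N^L$. By \eqref{eq:adv} and $|\Gamma|\le v$,
\[
\Adv_D^2\le e^{\eta}-1+4eLN\,N^{DL}e^{-q}\le2\eta+1/N .
\]

\subsection{Proof of part (b)}
By Lemma~\ref{lem:layer}(i) and \eqref{eq:rec}, we have $\E\|A_1\|_2^2=\kappa^2(N-1)$ and $\E\|A_{\ell+1}\|_2^2\ge s\kappa^2\,\E\|A_\ell\|_2^2$. The matrix $A_L$ is centered in both variables, and its law is invariant under permutations of its rows. Hoeffding's formula for the variance of a permutation sum then gives
\[
\E\,\Gamma^2=\frac{\E\|A_L\|_2^2}{v-1}\ge\kappa^{2L-1}s^{L-1}\ge\frac{(1-1/v)^{2L}}{n_*^2}\ge\frac1{2n_*^2}.
\]
It remains to keep the term $k=2$ in \eqref{eq:adv}.\qed

\section{Proof of Theorem \ref{thm:csq}}\label{app:csq}

It is enough to show that a fixed correlational query satisfies $|\E_{P_{\mathbf R}}\phi|\le\tau_0$ with probability at least $1-3e^{-q}$. Indeed, the oracle can then answer $0$ whenever this is allowed, and we conclude as for Theorem~\ref{thm:sq}, with the additional query $\1\{h(x)=y\}-1/K$.

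For $c\in[K]$, let $\psi_0^c=\phi(\cdot,c)$ and $\psi_\ell^c=T_\ell^{\otimes d_\ell}\psi^c_{\ell-1}$. A \emph{section} of $\psi_\ell^c$ is a function on $[v]$, obtained by fixing all the symbols but one to arbitrary values and subtracting the average. A \emph{block section} is a function on $[v]^s$, obtained in the same way by fixing all the tuples but one.

Set $\sigma_\ell^2=\big((1+1/L)s/m\big)^\ell$. We prove by induction that, for $\ell\le L-1$,
\begin{equation}\label{eq:sec}
\text{every section $u$ of every $\psi_\ell^c$ satisfies}\quad\|u\|_2\le\sigma_\ell\quad\text{and}\quad\|u\|_\infty\le6\sqrt r\,\sigma_\ell .
\end{equation}
This is clear for $\ell=0$. Assume \eqref{eq:sec} at level $\ell$, and let $F$ be a block section of $\psi^c_\ell$. The Efron--Stein inequality \cite[Chapter 3]{BLM} bounds its variance. Averaging out its $s$ symbols one by one bounds its supremum. We obtain
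\begin{equation}\label{eq:block}
\|F\|_2\le\sigma:=\sqrt s\,\sigma_\ell,\qquad\|F\|_\infty\le6s\sqrt r\,\sigma_\ell=6\sqrt{sr}\,\sigma .
\end{equation}

Suppose that $\ell\le L-2$. The block sections are independent of $T=T_{\ell+1}$. We apply Lemma~\ref{lem:layer}(iii) to all of them, with $r$ in place of $q$ and $\gamma=b=6\sqrt{sr}\,\sigma$. Since $m\ge16sr^2$, we have $\theta\le3\sigma\sqrt{r/m}$. Hence
\[
\|TF\|_2^2\le\Big(1+\frac{144\sqrt s\,r^{3/2}}{\sqrt v}\Big)\frac{\sigma^2}m\le\sigma_{\ell+1}^2
\qquad\text{and}\qquad
\|TF\|_\infty\le3\sqrt r\,\sigma_{\ell+1}.
\]
Subtracting the average of $TF$ does not increase the first norm, and at most doubles the second.

Now fix all the symbols of $\psi_{\ell+1}^c$ except the $j$-th one, denoted by $a$. The tuples at the other positions are drawn from a law that depends on $T$, but not on $a$. The corresponding section is therefore a convex combination of the recentered functions $TF$. This proves \eqref{eq:sec} at level $\ell+1$.

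Over all the levels, there are at most $\sum_\ell Kd_{\ell+1}v^{d_\ell-s}\le dv^{d-1}$ block sections. The induction thus fails with probability at most $3dv^de^{-r}\le e^{-q}$.

At the top level, let $f_c$ be the function $\psi_{L-1}^c$ minus its average. These averages sum to zero, because $\phi$ is correlational. Hence $\E_{P_{\mathbf R}}\phi=\frac1K\sum_cT_Lf_c(c)$. The functions $f_c$ satisfy \eqref{eq:block} with $\sigma^2=s\sigma_{L-1}^2\le ed/m^{L-1}$. By Lemma~\ref{lem:top}, with probability at least $1-2e^{-q}$,
\[
|\E_{P_{\mathbf R}}\phi|\le\sigma\sqrt{\frac q{Km}}\Big(2+6\sqrt{\frac{srq}{Km}}\Big)\le\frac72\,\sigma\sqrt{\frac q{Km}}\le\tau_0 .
\]
This concludes the proof.\qed

\end{document}
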